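\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.9cm]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Cor}[Th]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Conj}[Th]{Conjecture}
\newtheorem{Ex}[Th]{Example}
\newcommand{\e}{\epsilon}
\newcommand{\mU}{\mathsf{U}}
\newcommand{\mA}{\mathsf{A}}
\newcommand{\mC}{\mathsf{C}}
\newcommand{\mL}{\mathsf{L}}
\newcommand{\dn}{\downarrow}

\begin{document}
\title[Minors of the Al-Salam-Chihara coefficient matrix]{A positive first-order formula for all minors of the Al-Salam-Chihara coefficient matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kim conjectured that every minor of the coefficient matrix of the transformed Al-Salam-Chihara polynomials has nonnegative coefficients as a polynomial in $\alpha,\beta,\e_1,\e_2$ and $q$. This contains the case $\gamma=\delta=0$ of Rains' conjecture on Koornwinder moments. We prove Kim's conjecture modulo $(\e_1\e_2)^2$, for minors of every size and position and with $q$ an indeterminate, by means of an explicit positive formula. It follows that the first three and the last three coefficients in the fugacity of every such Koornwinder moment have nonnegative coefficients. The full conjecture remains open.
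\end{abstract}

\maketitle

\section{Introduction}

The partition function of the asymmetric simple exclusion process (ASEP) with open boundaries is an Askey-Wilson moment \cite{USW}, and staircase tableaux show that its numerator has nonnegative coefficients \cite{CW11}. Following a suggestion of Rains, Corteel and Williams \cite{CW} studied determinants of these partition functions, called \textit{Koornwinder moments}. Rains conjectured that their numerators also have nonnegative coefficients \cite[Conjecture 4.4]{CW}. This is known for one-row partitions \cite{CMW} and for one-column partitions \cite{CKK}. For arbitrary partitions it is known when $(\xi,q)=(1,0)$ or $(1,1)$, where $\xi$ is the fugacity \cite{Six}.

When the boundary rates $\gamma$ and $\delta$ vanish, the problem is governed by the following polynomials, introduced by Kim \cite{Kim}. We write $[n]=1+q+\cdots+q^{n-1}$.

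\begin{Def}\label{def:p}
The \textit{transformed Al-Salam-Chihara polynomials} are given by $\hat p_{-1}=0$, $\hat p_0=1$ and
\begin{align*}
&\hat p_{n+1}(x)=(x+b_n)\hat p_n(x)-\lambda_n\hat p_{n-1}(x),\\
&b_n=(\alpha+\beta)q^n+(\e_1+\e_2)[n],\\
&\lambda_n=\e_1\e_2[n][n-1]+(\alpha\e_2+\beta\e_1)q^{n-1}[n]+\alpha\beta(q^{2n-1}-q^{n-1}).
\end{align*}
Let $g_{n,k}=[x^k]\hat p_n(x)$ and $G=(g_{n,k})_{n,k\geq0}$.
\end{Def}

For instance,
\begin{equation}\label{small}
\begin{aligned}
g_{1,0}&=\alpha+\beta,\qquad g_{2,1}=(1+q)(\alpha+\beta)+\e_1+\e_2,\\
g_{2,0}&=q\alpha^2+(1+q)\alpha\beta+q\beta^2+\alpha\e_1+\beta\e_2.
\end{aligned}
\end{equation}
Kim found two positive formulas for the entries of $G$ and proposed the following.

\begin{Conj}[{\cite[Conjecture 2.12]{Kim}}]\label{conj}
Every minor of $G$ is a polynomial in $\alpha,\beta,\e_1,\e_2,q$ with nonnegative coefficients.
\end{Conj}

He proved it for the $2\times2$ minors that contain a diagonal entry. He also proved it when one of $\alpha,\beta,\e_1,\e_2$ is zero, and when $\alpha=\e_1$ or $\beta=\e_2$. In these specializations $G$ is the path matrix of a planar network, so the Lindstr\"om-Gessel-Viennot lemma \cite{GV} applies. In particular, Conjecture \ref{conj} is known for the monomials that miss one of the four parameters.

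The remaining monomials present two difficulties. The constant $\lambda_n$ has a negative coefficient, so the usual Motzkin path model has signs. Moreover, $G$ has no factorization into positive bidiagonal matrices, and the obstruction already lies in the terms that are linear in $\e_1$ and $\e_2$ (Proposition \ref{noplanar}).

In this paper we prove Conjecture \ref{conj}, for all minors, for every monomial of degree at most one in $\e_1$ or at most one in $\e_2$. The other variables, including $q$, may appear to any degree. We have not been able to treat the monomials divisible by $\alpha\beta\e_1^2\e_2^2$, so we do not settle the full conjecture.

Our starting point is the Matrix Ansatz \cite{DEHP}, written in the basis of powers of one generator (compare \cite{CW07}). We combine it with the production matrix method (see \cite{PSZ}). The production matrix that arises has negative minors. The new ingredient is a change of basis on its exterior powers which removes all negative terms to first order in $\e_2$. It moves one particle with a weight that depends on the positions of all particles below it, so it is not induced by a change of basis for a single particle. Lemma \ref{lem:C} is a weighted version of the familiar commutation between removing a box and removing a horizontal strip \cite{Fomin}.

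The paper is arranged as follows. Section 2 contains the statements and an example. Section 3 proves the formula, Theorem \ref{formula}. Section 4 derives Theorem \ref{main} and Corollary \ref{cor}, and Section 5 proves Proposition \ref{noplanar}.

\section{Main Results}

For $n\geq0$ we put
\[
X_n=\alpha q^n+\e_1[n],\qquad Y_n=\beta q^n+\e_2[n],\qquad \Omega_n=[1]+\cdots+[n],
\]
and we write $X_A=\prod_{n\in A}X_n$. A prime denotes $\partial/\partial q$. The notation $f\succeq g$ means that $f-g$ has nonnegative coefficients, and $\equiv$ denotes congruence modulo $\e_2^2$.

By a \textit{set} we mean a finite subset $S=\{s_0<\cdots<s_{m-1}\}$ of $\mathbb Z_{\geq0}$. Its elements are denoted by the corresponding small letter, with the convention $s_{-1}=s_{-2}=-1$. We write $\|S\|$ for the sum of its elements. The submatrix of $M$ with rows $I$ and columns $J$ is $M_{I,J}$.

\subsection{Positivity of the minors}

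\begin{Th}\label{main}
Let $I,J$ be sets with $|I|=|J|$. Every monomial that is not divisible by $\e_1^2\e_2^2$ has a nonnegative coefficient in $\det G_{I,J}$.
\end{Th}

It is more convenient to work with the inverse matrix. Let $P_n(x)=(-1)^n\hat p_n(-x)$, and define the matrix of \textit{mixed moments} $Z=(Z_{N,r})$ by
\[
x^N=\sum_r Z_{N,r}P_r(x).
\]
Then $Z$ is the inverse of the unitriangular matrix $((-1)^{n-k}g_{n,k})$. Jacobi's identity for complementary minors gives
\begin{equation}\label{jacobi}
\det G_{I,J}=\det Z_{J^c,I^c},
\end{equation}
where complements are taken in any interval $\{0,\ldots,M\}$ containing $I\cup J$. Thus $G$ and $Z$ have the same collection of minors.

\subsection{A formula for the minors}

Let $S^{+k}$ and $S^{-k}$ be obtained from $S$ by replacing $s_k$ with $s_k+1$ and $s_k-1$ respectively. They are \textit{defined} only if the new element is nonnegative and does not belong to $S$. Terms involving an undefined set are always omitted. Put
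\[
S^{\dn}=\{s-1: s\in S,\ s>0\}.
\]
We write $T\prec S$ if $|T|=|S|$ and $s_{k-1}<t_k\leq s_k$ for all $k$.

\begin{Def}\label{def:w}
For $0\leq k<|S|$ let
\[
w_k(S)=\sum_{j=0}^{k-1}q^{k-1-j}(s_j+1),\qquad \rho_k(S)=s_k+(q-1)w_k(S).
\]
\end{Def}

Note that $w_0(S)=0$, and that $w_k(S)$ depends only on the elements below $s_k$. We now define some matrices whose rows and columns are indexed by sets. All entries that are not mentioned are zero.

\begin{Def}\label{def:U}
Let $|S|=|T|$, $d_k=t_k-s_k$ and $A=\{s_k:d_k=0\}$.

(a) If all $d_k\in\{0,1\}$, then
\[
\mU(S,T)=X_A+\e_2\sum_{k:\,d_k=0}u_k,
\]
where, with $n=s_k$,
\[
u_k=\begin{cases}
(w_k(T)-w_k(S))\,X_{A\setminus\{n\}}&\text{if }n-1\notin A,\\
\e_1(\Omega_{n-1}-w_{k-1}(T))\,X_{A\setminus\{n-1,n\}}&\text{if }n-1\in A.
\end{cases}
\]

(b) If $d_k=-1$ for one $k$ and $d_j\in\{0,1\}$ for all $j\neq k$, then, with $n=s_k$,
\[
\mU(S,T)=\e_2X_A\Big((w_k(T)-w_k(S))X_n+\e_1\big([n]'+q^{n-1}w_k(S)\big)+\alpha q^{n-1}\rho_k(S)\Big).
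\]
\end{Def}

\begin{Def}\label{def:A}
If $0\notin S$, then $\mA(S,S\cup\{0\})=1$, and
\[
\mA(S,S^{-k}\cup\{0\})=\e_2q^k
\]
for every $k$ such that $S^{-k}$ is defined and does not contain $0$.
\end{Def}

\begin{Def}\label{def:C}
Let $D=\|S\|-\|T\|$.

(a) If $T\prec S$, then
\[
\mC(S,T)=\beta^{D}+\e_2\beta^{D-1}\sum_{k:\,t_k<s_k}\ \sum_{j=0}^kq^{k-j}(t_j-s_{j-1}-1).
\]

(b) Suppose that $T\not\prec S$ but $T^{+k}\prec S$ for some $k$. Then $t_k=s_{k-1}$, this $k$ is unique, and we put
\[
\mC(S,T)=\e_2\beta^{D-1}\sum_{j=0}^kq^{k-j}(t_j-s_{j-2}-1).
\]

Finally, let $\mL_1(T,T^\dn)=q^{\|T^\dn\|}$ if $0\in T$, and let $\mL_0(T,T^\dn)=q^{\|T^\dn\|}$ if $0\notin T$.
\end{Def}

We write $\chi_I(i)=1$ if $i\in I$ and $\chi_I(i)=0$ otherwise.

\begin{Th}\label{formula}
All entries of $\mU,\mA,\mC,\mL_0,\mL_1$ are polynomials with nonnegative coefficients. For nonempty sets $I,J$ of the same size,
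\[
q^{\sum_{j\in J}\binom j2}\det Z_{I,J}\equiv
\Bigg(\prod_{i=\max I}^{0}\mU\,\mA^{\chi_I(i)}\ \prod_{j=0}^{\max J}\mC\,\mL_{\chi_J(j)}\Bigg)(\emptyset,\emptyset).
\]
From left to right, $i$ decreases in the first product and $j$ increases in the second.
\end{Th}

In other words, modulo $\e_2^2$ every minor is a positively weighted count of walks on sets that start and end at the empty set.

\begin{Ex}
Take $I=\{2,3\}$ and $J=\{0,1\}$, so that $\det Z_{I,J}=g_{2,0}g_{3,1}-g_{2,1}g_{3,0}$. We compute the coefficient of $\alpha^2\beta\e_2$, and may therefore set $\e_1=0$. The product in Theorem \ref{formula} is
\[
(\mU\mA\mU\mA)\,\mU\,\mU\,(\mC\mL_1\mC\mL_1).
\]
Abbreviate $\{a,b\}$ to $ab$. The first four factors lead from $\emptyset$ to $01$ with weight $1$. The last four lead from $02$, $03$ and $12$ to $\emptyset$ with total weights
\[
[2]\beta,\qquad [3]\beta^2+q\beta\e_2,\qquad q\beta^2+\beta\e_2
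\]
respectively. The two middle factors give five contributions:
\[
\begin{array}{ll}
01\to01\to12: & q\alpha^2\cdot1\cdot\beta\e_2,\\
01\to02\to03: & \alpha\cdot\alpha\cdot q\beta\e_2,\\
01\to02\to12: & \alpha\cdot q^2\alpha\cdot\beta\e_2,\\
01\to12\to12: & 1\cdot q^3\alpha^2\cdot\beta\e_2,\\
01\to12\to02: & 1\cdot q^2\alpha^2\e_2\cdot[2]\beta.
\end{array}
\]
So the coefficient is $2q+2q^2+2q^3$. This agrees with the Motzkin path expansion $\det Z_{I,J}=g_{2,0}^2+\lambda_2(b_0^2+\lambda_1)$, which gives $2q+q[2]^2+q(q-1)[2]$.
\end{Ex}

The next proposition shows that the first-order terms cannot be explained by a bidiagonal factorization. Its proof uses only the terms of degree at most one in $(\e_1,\e_2)$.

\begin{Prop}\label{noplanar}
The upper left $3\times3$ corner of $G$ is not a product of lower bidiagonal matrices with unit diagonal and entries in $\mathbb Z_{\geq0}[\alpha,\beta,\e_1,\e_2,q]$.
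\end{Prop}

\subsection{Positivity of Koornwinder moments}

For partitions $\mu\subseteq\lambda$ with at most $m$ parts, let $K_{\lambda/\mu}$ be the result of substituting
\begin{equation}\label{subs}
\alpha\to\xi\alpha,\qquad\e_1\to\xi\alpha\beta,\qquad\e_2\to\alpha\beta
\end{equation}
in $\det(Z_{\lambda_i+m-i,\,\mu_j+m-j})_{i,j=1}^m$. This is $(\alpha\beta)^{|\lambda/\mu|}$ times the Koornwinder moment $M^Z_{\lambda,\mu}$ of \cite{Six} at $\gamma=\delta=0$; see also \cite[Remark 1.2]{Kim}. Rains' conjecture concerns the case $\mu=\emptyset$.

\begin{Cor}\label{cor}
(1) If a monomial has a negative coefficient in a minor of $G$, then it is divisible by $\alpha\beta\e_1^2\e_2^2$.

(2) Conjecture \ref{conj} holds for all minors $\det G_{I,J}$ with $\|I\|-\|J\|\leq5$.

(3) For all $m$, $\lambda$ and $\mu$, the coefficient of $\xi^k$ in $K_{\lambda/\mu}$ belongs to $\mathbb Z_{\geq0}[\alpha,\beta,q]$ whenever $k\leq2$ or $k\geq|\lambda/\mu|-2$.
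\end{Cor}

\section{Proof of Theorem \ref{formula}}

We first factor $Z$ as $FH$. We then treat the minors of $F$ and of $H$ separately, and join the two computations by the same change of basis.

For a matrix $M$ indexed by $\mathbb Z_{\geq0}$, let $M^\wedge(S,T)=\det M_{S,T}$ if $|S|=|T|$, and let $M^\wedge(S,T)=0$ otherwise. In particular $M^\wedge(\emptyset,\emptyset)=1$. Every matrix below has finitely many nonzero entries in each row, so the Cauchy-Binet formula gives $(MN)^\wedge=M^\wedge N^\wedge$.

\subsection{A factorization of $Z$}

Consider the following operators on polynomials in $y$:
\[
\sigma f(y)=f(qy+\e_2),\qquad
\partial f(y)=\frac{f(qy+\e_2)-f(y)}{(q-1)y+\e_2},\qquad
\mathcal X=y+\alpha\sigma+\e_1y\partial.
\]
Let $\phi_n=(y-Y_0)\cdots(y-Y_{n-1})$. Define matrices $\Pi$, $F$ and $H$ by
\[
\mathcal Xy^n=\sum_k\Pi_{n,k}y^k,\qquad
\mathcal X^N1=\sum_nF_{N,n}y^n,\qquad
y^n=\sum_rH_{n,r}\phi_r.
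\]

\begin{Lemma}\label{lem:FH}
We have $Z=FH$ and
\begin{equation}\label{Pi}
\mathcal Xy^n\equiv y^{n+1}+X_ny^n+\e_2X_n'y^{n-1}.
\end{equation}
\end{Lemma}

\begin{proof}
Since $Y_j=qY_{j-1}+\e_2$, we have $\sigma(y-Y_j)=q(y-Y_{j-1})$ for $j\geq1$. Hence $\sigma\phi_n=q^{n-1}(qy+\e_2-\beta)\phi_{n-1}$ for $n\geq1$, and
\[
\sigma\phi_n-\phi_n=[n]\big((q-1)y+\e_2\big)\phi_{n-1}.
\]
So $\partial\phi_n=[n]\phi_{n-1}$. Using $y\phi_{n-1}=\phi_n+Y_{n-1}\phi_{n-1}$, we obtain
\begin{align*}
\sigma\phi_n&=q^n\phi_n+[n]q^{n-1}(\e_2+(q-1)\beta)\phi_{n-1},\\
y\partial\phi_n&=[n]\phi_n+[n]Y_{n-1}\phi_{n-1}.
\end{align*}
It follows that $\mathcal X\phi_n=\phi_{n+1}+b_n\phi_n+\lambda_n\phi_{n-1}$, and this also holds for $n=0$. This is the recurrence of the polynomials $P_n$, so $\phi_n=P_n(\mathcal X)1$. Therefore $\mathcal X^N1=\sum_rZ_{N,r}\phi_r$, which says that $Z=FH$.

For \eqref{Pi}, note that $\sigma y^n\equiv q^ny^n+\e_2nq^{n-1}y^{n-1}$ and
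\[
y\partial y^n=\sum_{i=0}^{n-1}y^{n-i}(qy+\e_2)^i\equiv[n]y^n+\e_2[n]'y^{n-1}.\qedhere
\]
\end{proof}

\subsection{The minors of $F$}

The matrix $\Pi^\wedge$ has negative entries. For example,
\[
\Pi^\wedge(\{0,1\},\{0,1\})=X_0X_1-\alpha\e_2.
\]
We remove them by conjugating with $1+\e_2\Gamma$, where $\Gamma$ is the matrix with entries
\[
\Gamma(S,S^{-k})=w_k(S)
\]
and zeros elsewhere. Modulo $\e_2^2$, the inverse of $1+\e_2\Gamma$ is $1-\e_2\Gamma$.

\begin{Lemma}\label{lem:U}
We have $(1-\e_2\Gamma)\,\Pi^\wedge\,(1+\e_2\Gamma)\equiv\mU$.
\end{Lemma}

\begin{proof}
Write $\Pi^\wedge\equiv U_0+\e_2U_1$ with $U_0,U_1$ free of $\e_2$. Fix $S,T$ of the same size, and let $d_k$ and $A$ be as in Definition \ref{def:U}.

By \eqref{Pi}, modulo $\e_2^2$ the determinant $\Pi^\wedge(S,T)$ is a signed sum over bijections $\pi:S\to T$ that move each element by at most one and move at most one element down. Suppose that $s<\tilde s$ and $\pi(s)>\pi(\tilde s)$. Then
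\[
s+1\geq\pi(s)>\pi(\tilde s)\geq\tilde s-1\geq s,
\]
so $\pi$ exchanges $s$ and $\tilde s=s+1$. Thus $\pi$ is either increasing, or is obtained from the increasing bijection by exchanging two consecutive fixed points. In case (a) of Definition \ref{def:U} this gives
\[
U_0(S,T)=X_A,\qquad U_1(S,T)=-\sum_{n:\ n-1,n\in A}X_n'X_{A\setminus\{n-1,n\}}.
\]
In case (b) it gives $U_0(S,T)=0$ and $U_1(S,T)=X'_{s_k}X_A$. In all other cases both entries vanish.

It remains to compute the $(S,T)$ entry of $U_1+U_0\Gamma-\Gamma U_0$. Since $w_k(T^{+k})=w_k(T)$, this entry is
\begin{equation}\label{comm}
U_1(S,T)+\sum_k\Big(w_k(T)\,U_0(S,T^{+k})-w_k(S)\,U_0(S^{-k},T)\Big).
\end{equation}
Replacing $T$ by $T^{+k}$, or $S$ by $S^{-k}$, increases $d_k$ by one and fixes the other $d_j$. So \eqref{comm} vanishes outside cases (a) and (b).

\textit{Case (b).} Only the index $k$ with $d_k=-1$ contributes to the sum. Put $n=s_k$. Both $T^{+k}$ and $S^{-k}$ are defined, because $s_{k-1}\leq t_{k-1}<n-1$ and, if $s_{k+1}$ exists, $t_{k+1}\geq s_{k+1}>n$. Hence \eqref{comm} equals
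\[
X_A\big(X_n'+w_k(T)X_n-w_k(S)X_{n-1}\big).
\]
Substituting $X_n-X_{n-1}=q^{n-1}(\e_1+(q-1)\alpha)$ and $X_n'=\alpha nq^{n-1}+\e_1[n]'$ gives the expression in Definition \ref{def:U} (b).

\textit{Case (a).} Only the indices with $d_k=0$ contribute. For $n=s_k\in A$, the inequalities $s_j\leq t_j$ show that $n+1\in T$ if and only if $n+1\in A$. They also show that $n-1\in S$ if and only if $n-1\in A$. So the first term in the sum occurs exactly when $n+1\notin A$, and the second exactly when $n-1\notin A$. (For $n=0$ the second term is zero, since $w_0=0$.)

Split $A$ into maximal intervals $\{a,\ldots,b\}$ of consecutive integers. Put $\omega_n=w_k(T)$ when $n=t_k\in A$. If $a=s_l$, the interval $\{a,\ldots,b\}$ contributes
\[
\omega_bX_{A\setminus\{b\}}-w_l(S)X_{A\setminus\{a\}}-\sum_{n=a+1}^bX_n'X_{A\setminus\{n-1,n\}}
\]
to \eqref{comm}. By telescoping, this equals
\[
(w_l(T)-w_l(S))X_{A\setminus\{a\}}+\sum_{n=a+1}^b\big(\omega_nX_{n-1}-\omega_{n-1}X_n-X_n'\big)X_{A\setminus\{n-1,n\}}.
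\]
For $a<n\leq b$ we have $\omega_n=n+q\omega_{n-1}$ and $X_n=qX_{n-1}+\e_1$. Therefore
\begin{align*}
\omega_nX_{n-1}-\omega_{n-1}X_n-X_n'&=nX_{n-1}-X_n'-\e_1\omega_{n-1}\\
&=\e_1\big(n[n-1]-[n]'-\omega_{n-1}\big)=\e_1(\Omega_{n-1}-\omega_{n-1}).
\end{align*}
Summing over the intervals gives $\sum_ku_k$.
\end{proof}

Let $E$ be the matrix with $E(S,S\cup\{0\})=1$ for $0\notin S$ and zeros elsewhere.

\begin{Lemma}\label{lem:A}
We have $(1-\e_2\Gamma)\,E\,(1+\e_2\Gamma)\equiv\mA$.
\end{Lemma}

\begin{proof}
If $0\in S$, then row $S$ of $E$ and of $E\Gamma$ is zero. So is row $S$ of $\Gamma E$, because $w_0=0$ and $0\in S^{-k}$ for $k\geq1$. If $0\notin S$, then row $S$ of $E\Gamma-\Gamma E$ is supported on the sets $S^{-k}\cup\{0\}$ with $0\notin S^{-k}$. The corresponding entry is $w_{k+1}(S\cup\{0\})-w_k(S)=q^k$.
\end{proof}

\begin{Prop}\label{prop:F}
Define row vectors $\mathbf f_I=F^\wedge(I,\cdot)\,(1+\e_2\Gamma)$. Then for $I\neq\emptyset$,
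\[
\mathbf f_I\equiv\mathbf f_{I^\dn}\,\mU\,\mA^{\chi_I(0)}.
\]
\end{Prop}

\begin{proof}
Row $N+1$ of $F$ is row $N$ multiplied by $\Pi$, and row $0$ is $(1,0,0,\ldots)$. Hence
\[
F^\wedge(I,\cdot)=F^\wedge(I^\dn,\cdot)\,\Pi^\wedge E^{\chi_I(0)}.
\]
Now apply Lemma \ref{lem:U} and Lemma \ref{lem:A}.
\end{proof}

\subsection{The minors of $H$}

Let $\phi_r^+=(y-Y_1)\cdots(y-Y_r)$, and define $H^+$ by $y^n=\sum_rH^+_{n,r}\phi_r^+$. We have $(y-\beta)\phi^+_r=\phi_{r+1}$ and
\[
y^n=\beta^n+(y-\beta)\sum_{j=1}^n\beta^{n-j}y^{j-1}.
\]
Therefore
\begin{equation}\label{HCB}
H=CB,
\end{equation}
where $C_{n,j}=\beta^{n-j}$ for $n\geq j$, $C_{n,j}=0$ for $n<j$, and $B$ is the block diagonal matrix $1\oplus H^+$.

After rescaling rows and columns, each row of $C_{S,T}$ is a string of ones followed by zeros. The determinant is nonzero only if these strings have lengths $1,2,\ldots,|S|$. So $C^\wedge(S,T)=\beta^{\|S\|-\|T\|}$ if $T\prec S$, and $C^\wedge(S,T)=0$ otherwise.

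Between $C$ and $B$ we use a second change of basis. Let $\Theta$ have entries
\[
\Theta(T,T^{-k})=t_k-1+\sum_{j=0}^{k-1}q^{k-j}t_j
\]
and zeros elsewhere.

\begin{Lemma}\label{lem:C}
We have $(1-\e_2\Gamma)\,C^\wedge\,(1+\e_2\Theta)\equiv\mC$.
\end{Lemma}

\begin{proof}
With $D=\|S\|-\|T\|$, the $(S,T)$ entry of $C^\wedge\Theta-\Gamma C^\wedge$ is
\begin{equation}\label{commC}
\beta^{D-1}\Bigg(\sum_{k:\,T^{+k}\prec S}\ \sum_{j=0}^kq^{k-j}t_j-\sum_{k:\,T\prec S^{-k}}w_k(S)\Bigg).
\end{equation}

Suppose first that $T\prec S$. Each of the conditions $T^{+k}\prec S$ and $T\prec S^{-k}$ is then equivalent to $t_k<s_k$. Since $w_k(S)=\sum_{j=0}^kq^{k-j}(s_{j-1}+1)$, we obtain Definition \ref{def:C} (a).

Now suppose that $T\not\prec S$. Each of the conditions $T^{+k}\prec S$ and $T\prec S^{-(k-1)}$ is then equivalent to the following: $t_k=s_{k-1}$, and $s_{j-1}<t_j\leq s_j$ for all $j\neq k$. This holds for at most one $k$. If it holds for none, then \eqref{commC} is zero. If it holds for $k$, then $w_{k-1}(S)=\sum_{j=0}^kq^{k-j}(s_{j-2}+1)$ gives Definition \ref{def:C} (b).
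\end{proof}

\begin{Prop}\label{prop:H}
Define column vectors $\mathbf h_J=(1-\e_2\Gamma)\,H^\wedge(\cdot,J)$. Then for $J\neq\emptyset$,
\[
q^{\|J^\dn\|}\,\mathbf h_J\equiv\mC\,\mL_{\chi_J(0)}\,\mathbf h_{J^\dn}.
\]
\end{Prop}

\begin{proof}
Put $\chi=\chi_J(0)$. By \eqref{HCB} and Lemma \ref{lem:C}, it is enough to prove
\begin{equation}\label{B}
q^{\|J^\dn\|}B^\wedge(\cdot,J)\equiv(1+\e_2\Theta)\,\mL_\chi\,(1-\e_2\Gamma)\,H^\wedge(\cdot,J^\dn).
\end{equation}
We compare the entries indexed by a set $T$. If $t_k=1$ and $T^{-k}$ is defined, then $k=0$ and $\Theta(T,T^{-k})=0$. So the nonzero entries of $\Theta$ do not change whether a set contains $0$. It follows that both sides vanish when $\chi_T(0)\neq\chi$.

Assume that $\chi_T(0)=\chi$ and put $R=T^\dn$. Then $B^\wedge(T,J)=(H^+)^\wedge(R,J^\dn)$. Apply $\sigma$ to $y^n=\sum_rH^+_{n,r}\phi^+_r$ and use $\sigma\phi_r^+=q^r\phi_r$. This gives
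\[
q^rH^+_{n,r}\equiv q^nH_{n,r}+\e_2nq^{n-1}H_{n-1,r}.
\]
By multilinearity in the rows, the left side of \eqref{B} is congruent to
\begin{equation}\label{B2}
q^{\|R\|}H^\wedge(R,J^\dn)+\e_2q^{\|R\|-1}\sum_lr_l\,H^\wedge(R^{-l},J^\dn).
\end{equation}

The moves $T\to T^{-k}$ with $t_k\geq2$ correspond bijectively to the moves $R\to R^{-l}$, where $l=k-\chi$. For such a move, $\Theta(T,T^{-k})=r_l+qw_l(R)$. Hence the right side of \eqref{B} is congruent to
\[
q^{\|R\|}H^\wedge(R,J^\dn)+\e_2\sum_l\Big(q^{\|R\|-1}\big(r_l+qw_l(R)\big)-q^{\|R\|}w_l(R)\Big)H^\wedge(R^{-l},J^\dn).
\]
This equals \eqref{B2}.
\end{proof}

\subsection{Proof of Theorem \ref{formula}}

By Lemma \ref{lem:FH},
\[
\det Z_{I,J}=F^\wedge(I,\cdot)\,H^\wedge(\cdot,J)\equiv\mathbf f_I\,\mathbf h_J.
\]
Both $\mathbf f_\emptyset$ and $\mathbf h_\emptyset$ are the unit vector at $\emptyset$. Iterating Proposition \ref{prop:F} and Proposition \ref{prop:H} gives the product in the theorem. An element $j\in J$ contributes $(j-1)+\cdots+1=\binom j2$ to the exponent of $q$ on the left.

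It remains to check the signs. The entries of $\mA$, $\mL_0$ and $\mL_1$ are monomials or zero. For $\mU$ we need three inequalities.

First, $w_k(T)\succeq w_k(S)$ wherever this difference occurs, because there $t_j\geq s_j$ for all $j<k$.

Second, if $t_{k-1}=n-1$, then $k\leq n$ and $t_{k-1-i}+1\leq n-i$. Hence
\[
w_{k-1}(T)=\sum_{i=1}^{k-1}q^{i-1}(t_{k-1-i}+1)\preceq\sum_{i=1}^{n-1}q^{i-1}(n-i)=\Omega_{n-1}.
\]

Third,
\[
\rho_k(S)=(s_k-s_{k-1}-1)+\sum_{j=0}^{k-1}q^{k-j}(s_j-s_{j-1})\succeq0.
\]

For $\mC$, in case (a) we have $t_j\geq s_{j-1}+1$ for all $j$. In case (b) we have $t_0\geq0=s_{-2}+1$ and $t_j\geq s_{j-1}\geq s_{j-2}+1$ for $j\geq1$. In both cases $D\geq1$ whenever a term with $\e_2$ is present. \qed

\section{Proof of Theorem \ref{main}}

By Theorem \ref{formula} and \eqref{jacobi}, every monomial of degree at most one in $\e_2$ has a nonnegative coefficient in every minor of $G$. The constants $b_n$ and $\lambda_n$, and therefore $G$, are invariant under the exchange $(\alpha,\e_1)\leftrightarrow(\beta,\e_2)$. So the same holds for every monomial of degree at most one in $\e_1$. \qed

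\begin{proof}[Proof of Corollary \ref{cor}]
Conjecture \ref{conj} holds when $\alpha=0$ and when $\beta=0$ \cite[Proposition 2.13]{Kim}. Together with Theorem \ref{main}, this proves (1).

The entries $g_{n,k}$ and $Z_{n,k}$ are homogeneous of degree $n-k$ in $\alpha,\beta,\e_1,\e_2$. So $\det G_{I,J}$ is homogeneous of degree $\|I\|-\|J\|$, and (2) follows from (1).

For (3), the minor defining $K_{\lambda/\mu}$ is a minor of $G$ by \eqref{jacobi}, and it has degree $|\lambda/\mu|$. Under \eqref{subs}, a monomial $\alpha^a\beta^b\e_1^c\e_2^dq^e$ contributes to $\xi^k$ with $k=a+c$, and then $|\lambda/\mu|-k=b+d$. If its coefficient is negative, (1) gives $a+c\geq3$ and $b+d\geq3$.
\end{proof}

\section{Proof of Proposition \ref{noplanar}}

Let $E_{ij}$ denote the matrix units, with $0\leq i,j\leq2$. A lower bidiagonal matrix with unit diagonal equals $(1+aE_{10})(1+bE_{21})$ for some $a$ and $b$. Each of these two factors can be split further, one monomial at a time. So a factorization as in the statement yields a product of factors $1+aE_{10}$ and $1+bE_{21}$ in which every $a$ and every $b$ is a monomial with coefficient one.

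In such a product, $g_{1,0}$ is the sum of the $a$'s and $g_{2,1}$ is the sum of the $b$'s. The entry $g_{2,0}$ is the sum of the products $ab$ over the pairs in which the factor containing $b$ stands to the left of the factor containing $a$.

By \eqref{small}, there are exactly two factors of the first kind, with $a=\alpha$ and $a=\beta$. There is exactly one factor with $b=\e_1$ and exactly one with $b=\e_2$. Also by \eqref{small}, $g_{2,0}$ contains $\alpha\e_1$ and $\beta\e_2$, but neither $\alpha\e_2$ nor $\beta\e_1$. Writing $<$ for ``stands to the left of'', we obtain
\[
\e_1<\alpha<\e_2<\beta<\e_1,
\]
which is impossible. \qed

\end{document}
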